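# A short proof of Dadarlat's trivialization theorem for continuous fields of Kirchberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Hausdorff space of finite covering dimension. We show by an elementary argument that a morphism of separable $C(X)$-algebras is asymptotically unitarily equivalent to an isomorphism whenever all its fibre maps are. Combined with the Kirchberg–Phillips theorems, this gives a short proof of Dadarlat's $KK$-theoretic triviality criterion for fields of Kirchberg algebras, and of the local triviality of fields of Cuntz algebras. The proof uses no semiprojectivity, no $KK_X$-theory and no classification of non-simple algebras.

## 1. Introduction

Throughout, $X$ is a compact Hausdorff space of finite covering dimension. A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite C\*-algebra. We write $A(x)$ for the fibre at $x$ of a $C(X)$-algebra $A$, and $\sigma_x\in KK(D,A(x))$ for the image of $\sigma\in KK(D,A)$. We give new proofs of the following two theorems of Dadarlat.

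**Theorem A.** *Let $A$ be a separable $C(X)$-algebra whose fibres are Kirchberg algebras. Let $D$ be a Kirchberg algebra, and let $\sigma\in KK(D,A)$ be such that $\sigma_x$ is invertible for every $x\in X$. Assume one of the following:*

- *(s) $A$ is continuous, and $D$ and all the fibres $A(x)$ are stable;*
- *(u) $A$ and $D$ are unital, and $\sigma_*[1_D]=[1_A]$ in $K_0(A)$.*

*Then there is an isomorphism of $C(X)$-algebras $\Phi:C(X)\otimes D\to A$ with $KK(\Phi|_D)=\sigma$.*

The existence of $\sigma$ is also necessary. Indeed, if $\Phi:C(X)\otimes D\to A$ is any isomorphism, then its composition with $A\to A(x)$ is a point evaluation followed by an isomorphism. So $KK(\Phi|_D)$ is invertible in every fibre.

A C\*-algebra with compact Hausdorff primitive spectrum $X$ is a continuous $C(X)$-algebra whose fibres are its primitive quotients, and these are simple [F]. Thus Theorem A contains the main theorem [D1, Theorem 1.2] and its unital version [D1, Theorem 7.3]. It does not need the hypothesis, made there, that $D$ is $KK$-semiprojective.

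**Theorem B** ([D1, Theorem 1.1]). *Let $A$ be a separable unital $C(X)$-algebra with all fibres isomorphic to $\mathcal O_n$, where $2\le n\le\infty$. Then $A$ is locally trivial. If $n=2$ or $n=\infty$, then $A$ is trivial. If $3\le n<\infty$, then $A$ is trivial if and only if $(n-1)[1_A]=0$ in $K_0(A)$.*

### Previous proofs

I know of two proofs of the triviality criterion.

1. The original proof [D1] treats $KK$-semiprojective $D$. It shows that such a $D$ is weakly semiprojective, and approximates $A$ by iterated pullbacks of trivial fields. It trivializes these pullbacks using the homotopy theory of $\operatorname{End}(D)$ and the structure theory of non-simple purely infinite algebras. It then passes to an inductive limit.

2. Dadarlat later removed the semiprojectivity hypothesis [D2, Theorem 2.7 and Corollary 2.8]. He shows that a fibrewise invertible $KK_X$-class is invertible, using Blanchard's embedding theorem and either the $\mathcal O_2$ case of [D1] or the absorption theorem of Hirshberg, Rørdam and Winter [HRW]. He then applies Kirchberg's classification of non-simple $\mathcal O_\infty$-stable algebras, for which Gabe [G] has since given a full proof.

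In addition, Dadarlat and Winter [DW2] gave two proofs that unital fields with a fixed $K_1$-injective strongly self-absorbing fibre are trivial. This covers $\mathcal O_2$ and $\mathcal O_\infty$, but not the other Cuntz algebras.

### What is new

For a C\*-algebra $A$, let $U(A)$ be the group of unitaries of the form $1+a$, with $a\in A$, in the algebra $A^+$ obtained by adjoining a new unit. All paths of unitaries are norm continuous.

Call a \*-homomorphism $\varphi:B\to A$ **rectifiable** if it is asymptotically unitarily equivalent to an isomorphism. This means that there are a path $(w_s)_{s\ge0}$ in $U(A)$ and an isomorphism $\Phi:B\to A$ such that
$$\Phi(b)=\lim_{s\to\infty}w_s\varphi(b)w_s^*\qquad(b\in B).$$
Unitaries in the minimal unitization give the same notion, since they implement the same automorphisms. If $\varphi$ is $C(X)$-linear, then so is $\Phi$.

**Theorem C (gluing).** *Let $\varphi:B\to A$ be a morphism of $C(X)$-algebras, with $A$ separable. If every fibre map $\varphi_x:B(x)\to A(x)$ is rectifiable, then $\varphi$ is rectifiable.*

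To my knowledge, Theorem C and the resulting proof of Theorems A and B are new. Theorem C assumes no continuity, simplicity, nuclearity or pure infiniteness. Its proof consists of multiplying together $\dim X+1$ paths of unitaries.

Theorem A follows by applying Theorem C twice. The first application, to $A\to A\otimes\mathcal O_\infty$, allows us to represent $\sigma$ by a \*-homomorphism $D\to A$. The second turns its $C(X)$-linear extension into an isomorphism. In particular, we do not need the absorption theorems of [BK] or [HRW].

### The results we use

Apart from textbook facts, the proof of Theorem A uses only the following two results of Kirchberg and Phillips ([P], [R, Chapter 8]), which we quote from [G]. Neither involves a base space, and both earlier proofs also rely on the Kirchberg–Phillips theory. A \*-homomorphism is *full* if the image of each nonzero element generates the target as a closed ideal.

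**(E)** [G, Theorem A]. *Let $D$ be separable and nuclear, and let $A$ be a separable C\*-algebra containing a full, properly infinite projection. Then every $\sigma\in KK(D,A)$ is the class of a full \*-homomorphism $D\to A$. If $D$ and $A$ are unital and $\sigma_*[1_D]=[1_A]$, it can be chosen unital.*

**(KP)** [G, Theorems B and C]. *Let $\varphi:D\to E$ be an injective \*-homomorphism between Kirchberg algebras, with $KK(\varphi)$ invertible. Suppose that $D$ and $E$ are stable, or that $D$, $E$ and $\varphi$ are unital. Then $\varphi$ is rectifiable.*

In (KP), [G, Theorem C] provides an isomorphism with the same $KK$-class as $\varphi$, and [G, Theorem B] shows that the two maps are asymptotically unitarily equivalent.

## 2. Preliminaries

A $C(X)$-algebra is a C\*-algebra $A$ with a unital \*-homomorphism from $C(X)$ to the centre of $M(A)$. For closed $V\subset X$, put $A(V)=A/C_0(X\setminus V)A$. We write $\pi_x:A\to A(x)$, $a\mapsto a(x)$, for the quotient map onto the fibre, and extend it to unitizations.

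The function $x\mapsto\|a(x)\|$ is upper semicontinuous, and
$$\|a\|=\max_{x\in X}\|a(x)\|,\qquad (fa)(x)=f(x)a(x)\quad(f\in C(X));\tag{1}$$
see [HRW, §1]. Since each $\pi_x$ is contractive, $(a,x)\mapsto\|a(x)\|$ is jointly upper semicontinuous. The algebra $A$ is *continuous* if $x\mapsto\|a(x)\|$ is continuous for every $a$.

If $B\subset A$ is a $C(X)$-submodule, then
$$\operatorname{dist}(a(x),\pi_x(B))<\varepsilon\ \text{ for all }x\quad\Longrightarrow\quad\operatorname{dist}(a,B)<\varepsilon.\tag{2}$$
Indeed, finitely many open sets $\{x:\|(a-b_i)(x)\|<\varepsilon\}$ with $b_i\in B$ cover $X$. For a subordinate partition of unity $(f_i)$, formula (1) gives $\|a-\sum f_ib_i\|<\varepsilon$.

The next two lemmas are known, and we include their proofs. The first is the path version of Elliott's one-sided intertwining [R, Proposition 2.3.5]; compare Szabó [S, §4] and Girón Pacheco–Neagu [GN].

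**Lemma 1.** *An inclusion $B\subset A$ of separable C\*-algebras is rectifiable if and only if it has the following property.*

**(P)** *For all compact sets $F\subset A$ and $G\subset B$ and all $\varepsilon>0$, there is a path $(u_t)_{t\in[0,1]}$ in $U(A)$ with $u_0=1$ such that*
$$\|[u_t,b]\|<\varepsilon\quad(b\in G,\ t\in[0,1]),\qquad\operatorname{dist}(u_1^*au_1,B)<\varepsilon\quad(a\in F).$$

*Proof.* Suppose that $w_sbw_s^*\to\Phi(b)$ for an isomorphism $\Phi:B\to A$. Then also $w_s^*aw_s\to\Phi^{-1}(a)$ for $a\in A$. Both limits are uniform on compact sets, because the maps are isometric. Choose $r$ such that
$$\|w_sbw_s^*-w_rbw_r^*\|<\varepsilon\qquad(s\ge r,\ b\in G).$$
The path $u_s=w_r^*w_s$, $s\ge r$, starts at $1$ and satisfies $\|[u_s,b]\|<\varepsilon$ for $b\in G$. Moreover,
$$u_s^*au_s\to\Phi^{-1}(w_raw_r^*)\in B$$
uniformly for $a\in F$. Stopping at a large $s$ and reparametrizing gives (P).

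Conversely, assume (P). Let $(a_j)_{j\ge1}$ and $(b_j)_{j\ge1}$ be dense in $A$ and $B$. Put $w_0=1$ and $G_1=\{b_1\}$. Given $w_{k-1}$ and a finite set $G_k\subset B$, apply (P) to $\{w_{k-1}^*a_jw_{k-1}:j\le k\}$, $G_k$ and $2^{-k}$. With the resulting path $u$, set $w_{k-1+t}=w_{k-1}u_t$ for $t\in[0,1]$. Choose $c_{j,k}\in B$ with
$$\|w_k^*a_jw_k-c_{j,k}\|<2^{-k}\qquad(j\le k),$$
and let $G_{k+1}=G_k\cup\{b_{k+1},c_{1,k},\dots,c_{k,k}\}$.

This defines a path $(w_s)_{s\ge0}$. For $b\in G_{k+1}$ and $s\ge k$ we have
$$\|w_sbw_s^*-w_kbw_k^*\|\le\sum_{l>k}2^{-l}=2^{-k}.$$
Hence $\Phi(b)=\lim_s w_sbw_s^*$ exists for every $b_j$, and so for every $b\in B$. It defines an isometric \*-homomorphism. Since $\|\Phi(c_{j,k})-a_j\|<2\cdot2^{-k}$ for all $k\ge j$, it is surjective. ∎

The second lemma is the usual colouring of a cover by barycentric subdivision. It is the only place where the dimension of $X$ enters.

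**Lemma 2.** *Let $N=\dim X$, and let $\mathcal U$ be a finite open cover of $X$. There are finite sets $\Lambda_0,\dots,\Lambda_N$ of continuous functions $X\to[0,1]$ such that:*

- *(a) for each of these functions $\lambda$, the set $\{\lambda>0\}$ lies in a member of $\mathcal U$;*
- *(b) distinct functions in the same $\Lambda_k$ have product zero;*
- *(c) at each point of $X$, at least one of the functions equals $1$.*

*Proof.* Choose a finite partition of unity $(p_i)_{i\in I}$ such that each $\{p_i>0\}$ lies in a member of $\mathcal U$, and at most $N+1$ of the $p_i$ are nonzero at any point. For $S\subset I$ with $1\le|S|\le N+1$, put
$$q_S=\Big(\min_{i\in S}p_i-\max_{i\notin S}p_i\Big)_+,$$
where $\max\emptyset=0$. Then $q_S\le p_i$ for $i\in S$.

If $S\ne T$ have the same size, pick $i\in S\setminus T$ and $j\in T\setminus S$. Then $q_S(x)>0$ forces $p_i(x)>p_j(x)$, while $q_T(x)>0$ forces the opposite. So $q_Sq_T=0$.

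Finally, $q_S(x)>0$ for $S=\{i:p_i(x)>0\}$. By compactness, $\gamma=\min_x\max_Sq_S(x)$ is positive. Take $\Lambda_k=\{\min(1,q_S/\gamma):|S|=k+1\}$. ∎

## 3. Proof of Theorem C

Rectifiable maps are isometric, so $\varphi$ is isometric by (1). We may therefore regard $B$ as a $C(X)$-subalgebra of $A$; in particular, $B$ is separable. By Lemma 1, each inclusion $\pi_x(B)\subset A(x)$ has (P), and it suffices to prove (P) for $B\subset A$.

Fix compact sets $F\subset A$ and $G\subset B$, and $\varepsilon>0$. Put $N=\dim X$ and $\delta=\varepsilon/(N+1)$.

We will conjugate $F$ into $B$ in $N+1$ rounds, one for each colour in Lemma 2. Each round must handle whatever the earlier rounds did to $F$, and must almost fix the elements of $B$ that they reached. The outcome of a round depends on cut-off functions that can only be chosen at the end. However, in each fibre all possible outcomes come from one compact subset of $A$, which is known in advance.

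The device of choosing $N+1$ rounds of local data before choosing the cover comes from the proof of [D1, Theorem 4.6]. Reparametrizing a path by a function on the base is also familiar; see [D1, Proposition 6.2], and compare the patching arguments of [HRW] and [DW2].

**Step 1: local paths.** Put $F_0=F$ and $G_0=G$. Suppose that compact sets $F_k\subset A$ and $G_k\subset B$ have been defined, where $0\le k\le N$.

Let $x\in X$. Apply (P) in $A(x)$ to $\pi_x(F_k)$, $\pi_x(G_k)$ and $\delta$. Lift the resulting path to a path $(u_t)$ in $U(A)$ with $u_0=1$. This is possible for any surjection of C\*-algebras: subdivide $[0,1]$ and lift the logarithms of the increments. Since $F_k$ is compact, there is a finite set $H\subset B$ such that the following hold at $y=x$:
$$\|[u_t,b](y)\|<\delta\qquad(b\in G_k,\ t\in[0,1]),\tag{3}$$
$$\min_{c\in H}\|(u_1^*au_1-c)(y)\|<\delta\qquad(a\in F_k).\tag{4}$$
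The left sides are jointly upper semicontinuous, and $a$, $b$, $t$ range over compact sets. Hence (3) and (4) hold for all $y$ in a neighbourhood of $x$.

By compactness of $X$ we obtain a finite open cover $\mathcal U_k$ and, for each $V\in\mathcal U_k$, a path $u^{k,V}$ and a finite set $H^{k,V}\subset B$ satisfying (3) and (4) for all $y\in V$. Define
$$F_{k+1}=\{(u^{k,V}_t)^*\,a\,u^{k,V}_t:\ a\in F_k,\ t\in[0,1],\ V\in\mathcal U_k\},$$
$$G_{k+1}=G_k\cup\bigcup_{V\in\mathcal U_k}H^{k,V}.$$
Both sets are compact, so the construction continues.

**Step 2: cutting off.** Let $g\in C([0,1],A)$, and let $\lambda:X\to[0,1]$ be continuous. There is a unique $g[\lambda]\in A$ with
$$g[\lambda](x)=g_{\lambda(x)}(x)\qquad(x\in X).$$
For $g=f\otimes a$ it is $(f\circ\lambda)a$, and the general case follows by linearity, density and (1). By (1) and the uniform continuity of $g$, the map $\lambda\mapsto g[\lambda]$ is norm continuous. For a path $u$ in $U(A)$, put $u[\lambda]=1+(u-1)[\lambda]$. This element is unitary in every fibre, so it lies in $U(A)$.

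Apply Lemma 2 to a common refinement of $\mathcal U_0,\dots,\mathcal U_N$. For $\lambda\in\Lambda_k$, choose $V(k,\lambda)\in\mathcal U_k$ containing $\{\lambda>0\}$. For $t\in[0,1]$, define
$$v^k_t=\prod_{\lambda\in\Lambda_k}u^{k,V(k,\lambda)}[t\lambda],\qquad w_t=v^0_tv^1_t\cdots v^N_t.$$
By Lemma 2(b), in each fibre at most one factor of $v^k_t$ differs from $1$, so the order of these factors is irrelevant. The path $w$ lies in $U(A)$ and starts at $1$.

**Step 3: $w$ satisfies (P).** Fix $x\in X$. For each $k$ there are a set $V_k\in\mathcal U_k$ containing $x$ and a number $r_k\in[0,1]$ such that
$$v^k_t(x)=u^{k,V_k}_{tr_k}(x)\qquad(t\in[0,1]).$$
If some $\lambda\in\Lambda_k$ is nonzero at $x$, take $V_k=V(k,\lambda)$ and $r_k=\lambda(x)$. Otherwise take $r_k=0$ and any $V_k$ containing $x$. By Lemma 2(c), $r_m=1$ for some $m$.

Since $G\subset G_k$ for all $k$, inequality (3) gives
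$$\|[w_t,b](x)\|<(N+1)\delta=\varepsilon\qquad(b\in G,\ t\in[0,1]).\tag{5}$$

Now let $a\in F$. Put $z_k=u^{k,V_k}_{r_k}\in U(A)$, so that $w_1(x)=(z_0\cdots z_N)(x)$. By the definition of the sets $F_k$,
$$a'=(z_0\cdots z_{m-1})^*\,a\,(z_0\cdots z_{m-1})\in F_m.$$
Since $r_m=1$, inequality (4) gives an element $c\in H^{m,V_m}$ with
$$\|(z_m^*a'z_m-c)(x)\|<\delta.$$
For every $k>m$ we have $c\in G_k$, and so $\|(z_k^*cz_k-c)(x)\|<\delta$ by (3). Adding these errors gives
$$\|(w_1^*aw_1-c)(x)\|<(N-m+1)\delta\le\varepsilon.\tag{6}$$

The point $x$ was arbitrary. So (5) and (1) give $\|[w_t,b]\|<\varepsilon$ for all $b\in G$ and $t\in[0,1]$. Likewise, (6) and (2) give $\operatorname{dist}(w_1^*aw_1,B)<\varepsilon$ for all $a\in F$. This is (P). ∎

## 4. Proof of Theorem A

**Step 1: $A\cong A\otimes\mathcal O_\infty$.** Since $\mathcal O_\infty$ is nuclear, the $C(X)$-algebra $A\otimes\mathcal O_\infty$ has fibres $A(x)\otimes\mathcal O_\infty$. These are Kirchberg algebras, stable in case (s) and unital in case (u). The unital inclusion $\mathbb C\to\mathcal O_\infty$ is a $KK$-equivalence, hence so is every fibre map of
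$$A\to A\otimes\mathcal O_\infty,\qquad a\mapsto a\otimes1.$$
By (KP) and Theorem C, $A\cong A\otimes\mathcal O_\infty$.

**Step 2: $A$ contains a full, properly infinite projection.** It suffices to find a full projection $p\in A\otimes\mathcal O_\infty$, because then $p\otimes1$ is full and properly infinite in $A\otimes\mathcal O_\infty\otimes\mathcal O_\infty\cong A$. In case (u), take $p=1$. In case (s) we use a variant of the scaling element construction of Blackadar and Cuntz [BC].

As $A$ is continuous and $X$ is compact, a large multiple $e$ of a strictly positive element satisfies $\|e(x)\|>1$ for all $x$. Put
$$b=(e-1)_+\in A,\qquad d=(1-e)_+\in1+A,$$
so that $bd=db=0$. The element $b^2$ is nonzero in every fibre, and the fibres are simple. Applying (2) to the closed ideal generated by $b^2$ shows that $b^2$ is full. Hence there are $a_i,a_i'\in A$ with
$$\Big\|1-d^2-\sum_{i=1}^ma_i'b^2a_i\Big\|<1.$$
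Let $s_1,s_2,\dots$ be the generating isometries of $\mathcal O_\infty$. Define elements of $1+A\otimes\mathcal O_\infty$ by
$$v=d\otimes1+\sum_{i=1}^mba_i\otimes s_i,\qquad v'=d\otimes1+\sum_{i=1}^ma_i'b\otimes s_i^*.$$
Then $v'v=(d^2+\sum a_i'b^2a_i)\otimes1$ is invertible. So $v$ is left invertible, $v^*v$ is invertible, and
$$p=1-v(v^*v)^{-1}v^*$$
is a projection in $A\otimes\mathcal O_\infty$. The element $z=b\otimes s_{m+1}$ satisfies $v^*z=0$. Therefore $z^*pz=z^*z=b^2\otimes1$, and so $p$ is full.

**Step 3: the isomorphism.** By (E) there is a full \*-homomorphism $\psi:D\to A$ with $KK(\psi)=\sigma$, which is unital in case (u). Define
$$\varphi:C(X)\otimes D\to A,\qquad\varphi(f\otimes y)=f\psi(y).$$
The fibre map $\varphi_x=\pi_x\psi$ is injective because $\psi$ is full, and its class $\sigma_x$ is invertible. By (KP) and Theorem C, there is a path $(w_s)$ in $U(A)$ such that $\operatorname{Ad}w_s\circ\varphi$ converges pointwise to an isomorphism $\Phi$. This isomorphism is $C(X)$-linear.

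The maps $\operatorname{Ad}w_s\circ\psi$, together with their limit, form a homotopy from $\operatorname{Ad}w_0\circ\psi$ to $\Phi|_D$. Hence $KK(\Phi|_D)=KK(\psi)=\sigma$. ∎

## 5. Proof of Theorem B

The Kirchberg algebra $\mathcal O_n$ satisfies the UCT, and $K_1(\mathcal O_n)=0$. The group $K_0(\mathcal O_n)$ is generated by $[1]$, which has order $n-1$ for finite $n$ and infinite order for $n=\infty$ [C]. We use two standard consequences of the UCT [RS]. Every homomorphism $K_*(\mathcal O_n)\to K_*(A)$ is induced by a $KK$-class. Also, a class in $KK(\mathcal O_n,\mathcal O_n)$ that is bijective on K-theory is invertible.

*The triviality criterion.* Suppose that $n=\infty$, or that $n$ is finite and $(n-1)[1_A]=0$. Then there is $\sigma\in KK(\mathcal O_n,A)$ with $\sigma_*[1]=[1_A]$. Each $\sigma_x$ preserves the class of the unit, so it is bijective on K-theory and hence invertible. By Theorem A, $A$ is trivial. Conversely, if $n$ is finite and $A$ is trivial, then $A$ contains $\mathcal O_n$ unitally, so $(n-1)[1_A]=0$.

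*The case $n=2$.* The fibre maps of $A\to A\otimes\mathcal O_2$ are unital maps between $KK$-contractible Kirchberg algebras, so they are $KK$-equivalences. By (KP) and Theorem C, $A\cong A\otimes\mathcal O_2$. Hence $[1_A]=0$, and $A$ is trivial by the criterion.

*Local triviality.* Let $n$ be finite and let $x\in X$. The fibre $A(x)$ is the inductive limit of the algebras $A(V)$ over the closed neighbourhoods $V$ of $x$. By continuity of $K_0$, we have $(n-1)[1_{A(V)}]=0$ for some such $V$. Since $\dim V\le\dim X$, the criterion shows that $A(V)$ is trivial. ∎

## 6. Further consequences

**Fibre $\mathcal O_2\otimes\mathcal K$.** Taking $\sigma=0$ in Theorem A shows that every separable continuous $C(X)$-algebra with all fibres isomorphic to $\mathcal O_2\otimes\mathcal K$ is trivial. This is the triviality statement of [D1, Theorem 1.3].

**Automatic local triviality.** The triviality statements of [D1, Theorem 1.4] follow as in that paper. Let $D$ be a unital Kirchberg algebra whose unital endomorphisms are all $KK$-equivalences. Let $A$ be a separable unital $C(X)$-algebra with all fibres isomorphic to $D$.

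Suppose that $\sigma\in KK(D,A)$ satisfies $\sigma_*[1_D]=[1_A]$. By (E), each $\sigma_x$ is the class of a unital \*-homomorphism $D\to A(x)\cong D$, so it is invertible. Hence $A$ is trivial by Theorem A.

If $D$ is $KK$-semiprojective, that is, if $KK(D,-)$ commutes with sequential inductive limits, then such a class exists near every point. Indeed, $X$ is metrizable because $C(X)\subset A$, so $A(x)=\varinjlim A(V_k)$ for a sequence of closed neighbourhoods $V_k$ of $x$. The class of an isomorphism $D\to A(x)$ lifts to some $KK(D,A(V_k))$. After increasing $k$, the lift preserves the class of the unit. Thus $A$ is locally trivial.

**The Dadarlat–Winter theorem.** Let $D$ be strongly self-absorbing and $K_1$-injective. Then $D$ is nuclear, $D\otimes D\cong D$, and every unital endomorphism of $D$ is asymptotically unitarily equivalent to the identity [DW1, Theorem 2.2]. Let $A$ be a separable unital $C(X)$-algebra with all fibres isomorphic to $D$. As in [D2], consider the canonical maps
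$$A\longrightarrow A\otimes D\longleftarrow C(X)\otimes D.$$
Their fibre maps are unital maps between copies of $D$, so they are rectifiable. Theorem C gives $A\cong A\otimes D\cong C(X)\otimes D$ as $C(X)$-algebras. This is the main theorem of [DW2].

**Finite dimension is necessary in Theorem C.** In [D2, §3], Dadarlat constructs separable unital fields $A$ over the Hilbert cube with all fibres $\mathcal O_2$ and $K_0(A)\neq0$. For these, the map $A\to A\otimes\mathcal O_2$ is rectifiable in every fibre, but $A\not\cong A\otimes\mathcal O_2$.
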